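\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\irr}{\mathrm{Irred}(\G)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}_{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\normalsize{\textbf{CENTRAL VECTORS AND PROPERTY $T$ FOR DISCRETE QUANTUM GROUPS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Fima's theorem: if the von Neumann algebra of a discrete quantum group is an infinite dimensional factor, then the quantum group has property $T$ exactly when this algebra is a $\II$ factor with property $T$. The main step identifies the central vectors of the correspondence attached to a representation with the invariant vectors of that representation. It removes the need for the quantitative form of property $T$ for factors, and with it the need for any spectral gap theorem.
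\end{abstract}

\section{Introduction}

Connes and Jones \cite{CJ} characterized property $T$ of an I.C.C. group in terms of the correspondences of its von Neumann algebra. Fima \cite{Fima} defined property $T$ for a discrete quantum group $\Gh$ and extended their result: when $M=L^{\infty}(\G)$ is an infinite dimensional factor, $\Gh$ has property $T$ if and only if $M$ is a $\II$ factor with property $T$. Quantum property $T$ has since been studied by Kyed and So\l tan \cite{KS} and by Daws, Skalski and Viselter \cite{DSV}, among others.

The harder implication goes from $M$ to $\Gh$. Property $T$ for $M$ provides a non-zero central vector in a certain correspondence, but does not say where this vector lies. Fima locates it with \cite[Proposition 1]{CJ}, by which almost central vectors are close to central ones. The usual proof of that proposition relies on the fullness of property $T$ factors \cite{Co80} and on Connes' spectral gap theorem \cite{Co76}. A second approach, valid for all unimodular $\Gh$, appears in the paper of Arano, de Laat and Wahl \cite{ALW}, who credit the proof to Vaes. It goes through central property $T$ \cite{Arano} and multipliers on tensor categories \cite{PV}. It also starts from the strong form of property $T$ for $M$, so that one needs \cite[Proposition 1]{CJ} again to recover Fima's statement.

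Our aim is to prove the theorem using only the Peter--Weyl theory and the uniqueness of the trace on a $\II$ factor. The model is the classical argument for an I.C.C. group $\Gamma$. For a central vector $\eta$ in the correspondence $\ell^{2}(\Gamma,K)$ of a representation on $K$, the summable function $g\mapsto\|\eta(g)\|^{2}$ is constant on conjugacy classes, so $\eta$ is supported at the identity. A quantum group has no such pointwise description of conjugacy classes. We use the comultiplication instead to build from $\eta$ a central vector of $L^{2}(M)$, whose scalar products with the characters record the norms of the isotypic components of $\eta$. Factoriality then forces all components but the trivial one to vanish. This is Proposition \ref{key}, for which we know no earlier reference.

The two constructions linking representations and correspondences are those of \cite{CJ} and \cite{Fima}. Propositions \ref{pair} and \ref{haar} are known, and we include their short proofs. Finite generation, quantum subgroups and quasi-regular representations, which precede the theorem in \cite{Fima}, play no role here, and we make no separability assumption.

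Section 2 fixes the notation and lists the standard facts that we use. Section 3 contains the proof.

\section{Preliminaries}

\subsection{Notations}

Scalar products are linear on the left. The symbol $\ot$ stands for the algebraic, Hilbert space or von Neumann tensor product, according to the context. We use Sweedler's notation $\Delta(a)=\sum a_{(1)}\ot a_{(2)}$.

\subsection{Compact quantum groups}

The following facts are due to Woronowicz \cite{Wor1}, \cite{Wor2}; see also \cite[Chapter 1]{NT}. Let $\G$ be a compact quantum group with Haar state $\varphi$. For each class $x\in\irr$ of irreducible representations, fix a unitary matrix $u^{x}=(u^{x}_{ij})$ of size $n_{x}$ representing it. The trivial class is written $1$, and we drop the superscript $x$ when no confusion can arise. The $u^{x}_{ij}$ form a linear basis of a Hopf $*$-algebra $\A$, with
$$\Delta(u_{ij})=\sum_{k}u_{ik}\ot u_{kj},\quad\varepsilon(u_{ij})=\delta_{ij},\quad S(u_{ij})=u_{ji}^{*},\quad\varphi(u^{x}_{ij})=\delta_{x,1}.$$
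Let $(L^{2}(\G),\Omega)$ be the G.N.S. construction of $\varphi$. The algebra $\A$ acts faithfully on $L^{2}(\G)$ and generates the von Neumann algebra $M=L^{\infty}(\G)$. The state $\varphi$ is faithful and normal on $M$, and $\Delta$ extends to a normal unital $*$-homomorphism $M\to M\ot M$ with $(\varphi\ot\varphi)\Delta=\varphi$.

There are positive invertible matrices $Q_{x}$ such that, for each $t\in\R$, the formula $(\id\ot f_{t})(u^{x})=Q_{x}^{it}$ defines a unital $*$-homomorphism $f_{t}:\A\to\C$. These are the \textit{Woronowicz characters}. The state $\varphi$ is a trace if and only if every $Q_{x}$ equals $1$. In that case $S(a^{*})=S(a)^{*}$ for $a\in\A$, and the vectors $\sqrt{n_{x}}\,u^{x}_{ij}\Omega$ form an orthonormal basis of $L^{2}(\G)$.

\subsection{Discrete quantum groups}

The dual $\Gh$ has von Neumann algebra $l^{\infty}(\Gh)=\prod_{x}M_{n_{x}}(\C)$. Its unitary representations on a Hilbert space $K$ are the unitaries $U=(U^{x})_{x}$ in $l^{\infty}(\Gh)\ot\B(K)$ with $(\hat{\Delta}\ot\id)(U)=U_{13}U_{23}$. The formula
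$$U^{x}=(\id\ot\rho)(u^{x})$$
puts them in bijection with the unital $*$-homomorphisms $\rho:\A\to\B(K)$. We therefore call such a $\rho$ a \textit{representation} of $\Gh$.

\subsection{Property $T$ for von Neumann algebras}

A \textit{correspondence} of $M$ is a Hilbert space $H$ with commuting normal unital $*$-representations of $M$ and $M^{\mathrm{op}}$, written $\zeta\mapsto a\zeta b$. A vector $\zeta$ is \textit{central} if $a\zeta=\zeta a$ for all $a\in M$. By normality it suffices to check this on a weakly dense $*$-subalgebra.

As in \cite{CJ} and \cite{Fima}, a $\II$ factor $M$ has \textit{property $T$} if there are a finite set $F\subset M$ and $\kappa>0$ such that a correspondence has a non-zero central vector whenever it has a unit vector $\zeta$ with $\|a\zeta-\zeta a\|<\kappa$ for all $a\in F$. Remark \ref{nbhd} treats the formulation in terms of neighbourhoods.

On a $\II$ factor $M$, every normal tracial functional is a multiple of the faithful tracial state $\tau$. It follows that the central vectors of $L^{2}(M,\tau)$ are the multiples of the trace vector $\hat{1}$: if $z$ is central, then $a\mapsto\langle a\hat{1},z\rangle$ is normal and tracial.

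\section{Property $T$ for Discrete Quantum Groups}

\begin{definition}[\cite{Fima}]
Let $\rho$ be a representation of $\Gh$ on $K$.
\begin{itemize}
\item A vector $\xi\in K$ is \textit{invariant} if $\rho(a)\xi=\varepsilon(a)\xi$ for all $a\in\A$.
\item Given a finite set $E\subset\irr$ and $\kappa>0$, a unit vector $\xi$ is \textit{$(E,\kappa)$-invariant} if $\|\rho(u^{x}_{ij})\xi-\delta_{ij}\xi\|<\kappa$ for all $x\in E$ and all $i,j$. If such a vector exists for every pair $(E,\kappa)$, then $\rho$ has \textit{almost invariant vectors}.
\item $\Gh$ has \textit{property $T$} if no representation has almost invariant vectors without having a non-zero invariant vector.
\end{itemize}
\end{definition}

In \cite{Fima} the defect of $\xi$ at $x$ is measured by the norm of the map $v\mapsto(U^{x}-1)(v\ot\xi)$ on $\C^{n_{x}}$. The entries of this map are the vectors $\rho(u^{x}_{ij})\xi-\delta_{ij}\xi$, so the resulting notions of almost invariant vectors agree.

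The conclusions of the next proposition are in \cite{Fima}. The first is proved as for groups. For the second we use the Woronowicz characters in place of the modular element; compare \cite{KS} and \cite[Section 6]{DDS}.

\begin{proposition}\label{pair}
Suppose that $\Gh$ has property $T$.
\begin{enumerate}
\item There is a \emph{Kazhdan pair}: a pair $(E,\kappa)$ such that each representation with an $(E,\kappa)$-invariant vector has a non-zero invariant vector.
\item The Haar state $\varphi$ is a trace.
\end{enumerate}
\end{proposition}

\begin{proof}
If every pair $(E,\kappa)$ admitted a counterexample, the direct sum of these counterexamples would have almost invariant vectors and no non-zero invariant vector. This proves 1.

For $|t|$ small, $1\in\C$ is $(E,\kappa)$-invariant for the one-dimensional representation $f_{t}$, so $f_{t}=\varepsilon$. Hence $Q_{x}^{it}=1$ for all $x$ and all $t$ near $0$, which gives $Q_{x}=1$.
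\end{proof}

The same conclusion on $\varphi$ follows from the other hypothesis of the theorem. This is contained in \cite[Theorem 8]{Fima07}. The proof below is the familiar argument that a faithful idempotent state is the Haar state.

\begin{proposition}\label{haar}
If $M$ is a $\II$ factor, then $\varphi$ is its trace $\tau$.
\end{proposition}

\begin{proof}
The normal state $(\tau\ot\tau)\Delta$ is tracial, so it equals $\tau$. Thus the matrix $P=(\tau(u^{x}_{ij}))_{ij}$ satisfies $P^{2}=P$. Suppose $P\neq0$. Choose a unit vector $v$ with $Pv=v$ and put $a=\sum_{i,j}\bar{v}_{i}v_{j}u^{x}_{ij}$. Then $\|a\|\leq1$ and $\tau(a)=1$, so $\tau((1-a)^{*}(1-a))\leq0$ and $a=1$. Applying $\varphi$ gives $x=1$. Therefore $\tau=\varphi$ on $\A$, and hence on $M$.
\end{proof}

In the next two lemmas we assume that $\varphi$ is a trace, so that $L^{2}(\G)$ is a correspondence with $a(c\Omega)b=acb\Omega$.

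\begin{lemma}\label{adjoint}
For any correspondence $H$, the formula $\ad(a)\zeta=\sum a_{(1)}\zeta S(a_{(2)})$ defines a representation of $\Gh$ on $H$. Its invariant vectors are the central vectors, and
\begin{equation}\label{ad}
\ad(u_{ij})\zeta-\delta_{ij}\zeta=\sum_{k}(u_{ik}\zeta-\zeta u_{ik})u_{jk}^{*}.
\end{equation}
\end{lemma}

\begin{proof}
Both $S$ and the right action reverse products and preserve adjoints. Their composition is thus a $*$-representation of $\A$ commuting with the left action, and so $\ad$ is a unital $*$-homomorphism. Since $\ad(u_{ij})\zeta=\sum_{k}u_{ik}\zeta u_{jk}^{*}$, the unitarity of $u$ gives (\ref{ad}), as well as
$$u_{ij}\zeta-\zeta u_{ij}=\sum_{k}(\ad(u_{ik})\zeta-\delta_{ik}\zeta)u_{kj}.$$
These two identities show that $\zeta$ is invariant if and only if it is central.
\end{proof}

In the opposite direction, let $\rho$ be a representation of $\Gh$ on $K$. Put $H_{\rho}=L^{2}(\G)\ot K$ and
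$$W(c\Omega\ot\xi)=\sum c_{(1)}\Omega\ot\rho(c_{(2)})\xi,\qquad c\in\A,\ \xi\in K.$$
Let $p_{x}$ be the projection of $H_{\rho}$ onto $\mathrm{span}\{u^{x}_{ij}\Omega\}_{i,j}\ot K$. If we identify $\sqrt{n_{x}}\,u^{x}_{ij}\Omega$ with $e_{i}\ot e_{j}\in\C^{n_{x}}\ot\C^{n_{x}}$, then $W$ acts on $p_{x}H_{\rho}$ as $1\ot U^{x}$. So $W$ extends to a unitary on $H_{\rho}$.

\begin{lemma}\label{corr}
Let $a\in M$ act on $H_{\rho}$ on the left by $W(a\ot1)W^{*}$, and on the right through the first leg. Then $H_{\rho}$ is a correspondence, and
\begin{align}
a(c\Omega\ot\xi)b&=\sum a_{(1)}cb\Omega\ot\rho(a_{(2)})\xi&&(a,b,c\in\A),\label{action}\\
a(\Omega\ot\xi)-(\Omega\ot\xi)a&=(W-1)(a\Omega\ot\xi)&&(a\in M).\label{comm}
\end{align}
\end{lemma}

\begin{proof}
As $(\id\ot\rho)\Delta$ is multiplicative, $W(a\ot1)=(\id\ot\rho)(\Delta(a))W$ for $a\in\A$. This gives (\ref{action}). The two actions are normal and commute on $\A$, hence on $M$. Finally, (\ref{comm}) holds because $W$ fixes $\Omega\ot\xi$.
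\end{proof}

We now come to the main step.

\begin{proposition}\label{key}
Suppose that $M$ is a $\II$ factor, and let $\rho$ be a representation of $\Gh$ on $K$. The central vectors of $H_{\rho}$ are exactly the vectors $\Omega\ot\xi$ with $\xi\in K$ invariant.
\end{proposition}

\begin{proof}
By Proposition \ref{haar} the preceding lemmas apply. Let $\eta\in H_{\rho}$ be central. The space $L^{2}(\G)\ot H_{\rho}$ is a correspondence of $M\ot M$, and we make it a correspondence of $M$ by composing both actions with $\Delta$. Consider the operators
\begin{align*}
D&:H_{\rho}\to L^{2}(\G)\ot H_{\rho},&D(c\Omega\ot\xi)&=\sum c_{(1)}\Omega\ot(c_{(2)}\Omega\ot\xi),\\
R&:L^{2}(\G)\to L^{2}(\G)\ot H_{\rho},&R\zeta&=\zeta\ot\eta.
\end{align*}
Here $D$ is an isometry, because $(\varphi\ot\varphi)\Delta=\varphi$.

Both operators intertwine the representations $\ad$. Indeed, $D$ is $\A$-bimodular: by (\ref{action}) and coassociativity, $D(a(c\Omega\ot\xi)b)$ and $\Delta(a)D(c\Omega\ot\xi)\Delta(b)$ are both equal to
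$$\sum a_{(1)}c_{(1)}b_{(1)}\Omega\ot a_{(2)}c_{(2)}b_{(2)}\Omega\ot\rho(a_{(3)})\xi.$$
For $R$, the centrality of $\eta$ gives $\sum_{k}u_{lk}\eta u_{mk}^{*}=\delta_{lm}\eta$, so
$$\ad(u_{ij})(\zeta\ot\eta)=\sum_{k,l,m}u_{il}\zeta u_{jm}^{*}\ot u_{lk}\eta u_{mk}^{*}=(\ad(u_{ij})\zeta)\ot\eta.$$
The adjoint of an intertwiner of $*$-representations is again an intertwiner. By Lemma \ref{adjoint}, the vector
$$z=R^{*}D\eta\in L^{2}(\G)$$
is therefore central. Since $M$ is a factor, $z\in\C\Omega$.

Now let $\chi_{x}=\sum_{i}u^{x}_{ii}$. For $\theta=u^{y}_{kl}\Omega\ot\xi$, the orthogonality relations give
$$\langle D\theta,\chi_{x}\Omega\ot\eta\rangle=\sum_{m}\langle u^{y}_{km}\Omega,\chi_{x}\Omega\rangle\,\langle u^{y}_{ml}\Omega\ot\xi,\eta\rangle=\frac{1}{n_{x}}\langle p_{x}\theta,\eta\rangle.$$
The outer terms agree for all $\theta\in H_{\rho}$ by linearity and continuity. Taking $\theta=\eta$, we get
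$$\langle z,\chi_{x}\Omega\rangle=\frac{1}{n_{x}}\|p_{x}\eta\|^{2}.$$
The left side vanishes for $x\neq1$. Hence $\eta=p_{1}\eta=\Omega\ot\xi$ for some $\xi\in K$.

Finally, by (\ref{comm}), a vector $\Omega\ot\xi$ is central if and only if
$$\sum_{k}u^{x}_{ik}\Omega\ot(\rho(u^{x}_{kj})\xi-\delta_{kj}\xi)=0\quad\text{for all }x,i,j.$$
The vectors $u^{x}_{ik}\Omega$ are linearly independent, so this says that $\xi$ is invariant.
\end{proof}

For the dual of a discrete group, the vector $z$ is the function $g\mapsto\|\eta(g)\|^{2}$ of the Introduction.

\begin{theorem}[Fima]
Let $\Gh$ be a discrete quantum group for which $M=L^{\infty}(\G)$ is an infinite dimensional factor. Then these two conditions are equivalent:
\begin{enumerate}
\item $\Gh$ has property $T$.
\item $M$ is a $\II$ factor with property $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$: By Proposition \ref{pair}, $\varphi$ is a trace, so $M$ is of type $\II$, and there is a Kazhdan pair $(E,\kappa)$. Let $F=\{u^{x}_{ij}:x\in E\}$, and choose $N\geq1$ with $n_{x}\leq N$ for all $x\in E$. Suppose that a unit vector $\zeta$ of a correspondence satisfies $\|a\zeta-\zeta a\|<\kappa/N$ for all $a\in F$. By (\ref{ad}), $\zeta$ is $(E,\kappa)$-invariant for $\ad$. Hence $\ad$ has a non-zero invariant vector, which is central by Lemma \ref{adjoint}.

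$2\Rightarrow1$: By Proposition \ref{haar}, $\varphi$ is a trace. Let $\rho$ have almost invariant vectors, and choose a net of unit vectors $\xi_{\lambda}$ with $\|\rho(a)\xi_{\lambda}-\varepsilon(a)\xi_{\lambda}\|\to0$ for all $a\in\A$. Then
\begin{equation}\label{limit}
\|(W-1)(\zeta\ot\xi_{\lambda})\|\to0
\end{equation}
for $\zeta\in\A\Omega$ by the definition of $W$, and hence for all $\zeta\in L^{2}(\G)$ because $W$ is bounded. By (\ref{comm}), $\|a(\Omega\ot\xi_{\lambda})-(\Omega\ot\xi_{\lambda})a\|\to0$ for every $a\in M$. Property $T$ for $M$ now gives a non-zero central vector in $H_{\rho}$. By Proposition \ref{key}, $\rho$ has a non-zero invariant vector.
\end{proof}

\begin{remark}\label{nbhd}
Property $T$ is also defined in \cite{CJ} by asking that all correspondences in some neighbourhood of $L^{2}(M)$ contain $L^{2}(M)$. Here neighbourhoods are given by approximating finitely many coefficients $\langle a\zeta b,\zeta'\rangle$. Our proof covers this definition directly.

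For $1\Rightarrow2$, the quantities $\|\zeta\|^{2}$ and $\|a\zeta-\zeta a\|^{2}$ are linear combinations of coefficients. So every correspondence close enough to $L^{2}(M)$ has a unit vector as in the proof, and thus a non-zero central vector. By uniqueness of the trace, that vector generates a copy of $L^{2}(M)$.

For $2\Rightarrow1$, (\ref{limit}) gives $\langle a(\zeta\ot\xi_{\lambda})b,\zeta'\ot\xi_{\lambda}\rangle\to\langle a\zeta b,\zeta'\rangle$ for all $a,b\in M$ and $\zeta,\zeta'\in L^{2}(\G)$. So $H_{\rho}$ lies in every neighbourhood of $L^{2}(M)$. It then contains $L^{2}(M)$, and in particular a non-zero central vector.
\end{remark}

\begin{remark}
In the arXiv version of \cite{Fima}, the last step extracts an invariant vector from a central one by using that $x\subset x\ot y$ forces $y=1$. This holds only for $n_{x}=1$, since every $y\subset\bar{x}\ot x$ satisfies $x\subset x\ot y$. Proposition \ref{key} uses no fusion rules, and it confirms the conclusion of that step.
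\end{remark}

\end{document}
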